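\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\gd}{\mathfrak g}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Pc}{\mathcal P}
\newcommand{\kk}{\mathbf k}
\newcommand{\head}[2]{\medskip\noindent\textbf{#1} (#2).\ }
\newcommand{\proofof}{\smallskip\noindent\emph{Proof.}\ }
\newcommand{\done}{\hfill$\square$\medskip}
\begin{document}

\title{Rigidity and nonlinear stability of the matter to de Sitter transition in $f(Q)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dynamical system studies of $f(Q)$ gravity find a matter era with growing perturbations, followed by a de Sitter era in which they freeze. These studies assume homogeneity or use a quasi-static linear equation, on backgrounds known to have ghosts or strong coupling. We establish the transition, on a different connection, without symmetry and without linearization. Let $f$ satisfy $f_Q>0$, $f_{QQ}\neq0$ and $f>Qf_Q$ at some value of $Q$. We construct an explicit homogeneous, anisotropic flat connection for which the $\Lambda$CDM metric on a three-torus is an exact solution. Our main result is that this solution is rigid: any solution close to it on one time slice has constant $Q$, and so obeys Einstein's equations, near that slice and for as long as its connection equation remains elliptic. No additional metric mode appears at any order of perturbation theory. For dust, the perturbed spacetimes are future complete, carry global elliptic connections, and approach de Sitter space while the density contrast freezes. Big Bang Nucleosynthesis is unmodified on this branch. The results apply to the Log-square-root model for $n>0$, and to the Hyperbolic tangent-power model exactly when $n<2$.
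\end{abstract}

\maketitle

\section{Introduction}

The observed acceleration of the universe \cite{SN} has prompted many modifications of general relativity (GR). In $f(Q)$ gravity \cite{BHK,Review} the connection is flat and torsion-free, and the Lagrangian is a function of the non-metricity scalar $Q$. A viable model must pass through Big Bang Nucleosynthesis (BBN) and a matter era in which structure grows, and then reach a stable accelerating phase.

This sequence is usually tested by dynamical system analysis. Khyllep et al.\ \cite{Khyllep} combined the background equations with the quasi-static growth equation. Vishwakarma and Shah \cite{VS} applied this method to the Log-square-root and Hyperbolic tangent-power models of \cite{BBN}. They reported a matter saddle with $\delta\propto a$, a de Sitter attractor with constant $\delta$, and the BBN bound $n\le1.9$ for the second model. Dutta et al.\ \cite{Dutta} treated general $f$ on all three isotropic connection branches of the flat Friedmann--Lema\^{\i}tre--Robertson--Walker (FLRW) metric; see also \cite{GJP,KGCD}. Stability in these works refers to finite-dimensional systems.

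The full field equations present a serious obstacle. Cosmological perturbations on all three branches have ghosts or are strongly coupled \cite{Gomes,HHK,Nonviable}, so linear theory there is not a reliable guide to nearby solutions. Berrabah \cite{Berrabah} recently studied FLRW backgrounds whose connections break the symmetry of the metric, and left their perturbations as an open question. It is also well known that a solution with constant $Q$ obeys Einstein's equations with a cosmological constant \cite{DHK,Dimakis,Berrabah}. That fact does not give stability, since a perturbation may make $Q$ vary.

We show that, for a suitable connection, a perturbation cannot make $Q$ vary. The connection equation consists of four linear equations for the single scalar $f_Q$. We find a connection for which their only solutions are constants, and prove that this property survives perturbation of both the metric and the connection. GR therefore occupies an open part of the solution space of $f(Q)$ gravity, and its nonlinear stability theorems become available. To our knowledge this is the first stability theorem without symmetry for an $f(Q)$ cosmology with $f_{QQ}\ne0$. The relation between the linearization of $Q$ and its overdetermined adjoint is modelled on the Fischer--Marsden treatment of scalar curvature \cite{FM}.

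Section II gives the field equations and Section III the results we use from the literature. Section IV constructs the background and discusses BBN. Section V proves rigidity. Section VI treats linear and nonlinear perturbations and the two models of \cite{VS}. Section VII summarizes the results and their limits.

\section{Symmetric Teleparallel Gravity}

We use signature $(-+++)$ and $8\pi G=1$. All fields are smooth. Let $\nabla$ be a flat, torsion-free connection with coefficients $\Gamma$. Put $\gd^{ab}=\sqrt{-g}\,g^{ab}$ and $L^c_{ab}=\{^c_{ab}\}-\Gamma^c_{ab}$. The non-metricity scalar is quadratic in $\nabla g$ and satisfies \cite{BHK,Review}
\begin{equation}
\sqrt{-g}\,Q=-\sqrt{-g}\,R+\partial_c\big(\gd^{ab}L^c_{ab}-\gd^{ca}L^b_{ab}\big).
\label{Q}
\end{equation}
The sign is chosen so that $Q=6H^2$ on the coincident FLRW branch, as in \cite{VS}. The action is $\int[-\frac12f(Q)+\mathcal L_m]\sqrt{-g}\,d^4x$, where $\mathcal L_m$ does not contain $\Gamma$. With $\phi=f_Q(Q)$, the metric equation is
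\begin{equation}
\phi\,G_{ab}+\tfrac12(f-Q\phi)g_{ab}+P^c{}_{ab}\,\partial_c\phi=T_{ab}.
\label{metric}
\end{equation}
The tensor $P$ is linear in $\nabla g$, and we shall not need its form.

Locally $\Gamma$ vanishes in affine coordinates $\xi^a$. For a vector field $V$, replacing $\xi^a$ by $\xi^a+V(\xi^a)$ gives another flat, torsion-free connection,
\begin{equation}
(\Gamma_V)^c_{ab}=\Gamma^c_{ab}+[(1+\nabla V)^{-1}]^c{}_d\,\nabla_a\nabla_bV^d .
\label{deform}
\end{equation}
This formula is global whenever $1+\nabla V$ is invertible. Inserting its linear part in (\ref{Q}) and integrating by parts gives
\begin{equation}
\int\phi\,\sqrt{-g}\;\delta_VQ\,d^4x=\int V^cC_c[\phi]\,d^4x,\qquad
C_c[\phi]=\nabla_a\nabla_b(\gd^{ab}\partial_c\phi)-\nabla_c\nabla_a(\gd^{ab}\partial_b\phi).
\label{adjoint}
\end{equation}
The connection equation is $C_c[\phi]=0$. The third derivatives of $\phi$ cancel. With $\mathfrak w^a=\nabla_b\gd^{ab}$,
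\begin{equation}
C_c[\phi]=\mathfrak w^a\nabla_a\nabla_c\phi-(\nabla_c\gd^{ab})\nabla_a\nabla_b\phi
+(\nabla_a\mathfrak w^a)\partial_c\phi-(\nabla_c\mathfrak w^a)\partial_a\phi .
\label{C}
\end{equation}
The operator $C$ is linear, does not depend on $f$, and annihilates constants. Hence, for a constant $Q=q$ with $f_Q(q)\ne0$, the field equations reduce to
\begin{equation}
G_{ab}+\Lambda(q)g_{ab}=\kappa(q)T_{ab},\qquad
\kappa=\frac1{f_Q},\qquad \Lambda=\frac{f-qf_Q}{2f_Q}.
\label{Einstein}
\end{equation}

\section{Elliptic Theory and Future Stability}

\head{Definition 1}{Admissible value}
A number $q$ is admissible if $f_Q(q)>0$, $f_{QQ}(q)\ne0$ and $\Lambda(q)>0$.

\head{Definition 2}{Elliptic configuration}
Let $\sigma_c(p)=(\mathfrak w^ap_a)p_c-(\nabla_c\gd^{ab})p_ap_b$ be the principal symbol of $C_c$. The pair $(g,\Gamma)$ is elliptic at a point if $X^c\sigma_c$ is a positive definite quadratic form there for some vector $X$.

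\medskip
Ellipticity is an open, covariant condition on the values of $g$ and $\nabla g$ at a point. Below, $\mathbb T^3$ is a flat cubic torus of any size, and $a(t)$ is a flat $\Lambda$CDM scale factor with $\Lambda>0$ and big bang at $t=0$.

\head{Theorem 1}{Unique continuation \cite{Aronszajn}}
A solution of a linear homogeneous second-order elliptic equation with smooth real coefficients that vanishes to infinite order at a point vanishes near that point.

\medskip
For $t_1>0$, the metric $dt^2+a^2d\mathbf x^2$ on $[t_1,\infty)\times\mathbb T^3$ has bounded geometry. Let $C_b^{r,\alpha}$ denote its uniform H\"older spaces, with $0<\alpha<1$.

\head{Theorem 2}{Solvability}
Let $\Pc$ be a second-order operator on this manifold, with uniformly positive principal symbol and with coefficients bounded together with all their derivatives. If $\Pc1\le-c<0$, then $\Pc$ is an isomorphism from $\{\psi\in C_b^{2,\alpha}:\psi|_{t_1}=0\}$ onto $C_b^{0,\alpha}$.

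\proofof
Solve the Dirichlet problem on $[t_1,t_2]\times\mathbb T^3$. The maximum principle gives $\sup|\psi|\le c^{-1}\sup|\Pc\psi|$, and the local Schauder estimates \cite{GT} are uniform in $t_2$. A subsequence therefore converges as $t_2\to\infty$. For uniqueness, note that $\Pc e^{bt}<0$ for small $b>0$, and compare a bounded element of the kernel with arbitrarily small multiples of $\pm e^{bt}$. \done

\head{Theorem 3}{Future stability in GR \cite{HS,Friedrich}}
Consider the flat FLRW dust solution with $\Lambda>0$ on $\mathbb T^3$, and a slice $t=t_0>0$. Einstein--dust initial data sufficiently close to its data in the $C^\infty$ topology have a maximal globally hyperbolic development $(\tilde g,\tilde\rho)$ that is future causally geodesically complete. This development has a smooth spacelike future conformal boundary. In suitable coordinates $(1/a,\mathbf x)$, the fields $a^{-2}\tilde g$ and $a^3\tilde\rho$ extend smoothly to $1/a=0$ and depend continuously on the data.

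\medskip
Completeness is proved in \cite{HS}. The conformal extension is obtained in \cite{Friedrich} from Cauchy stability for a symmetric hyperbolic system, which also gives the continuous dependence. We have used the conformal factor as time coordinate near the boundary. By ordinary Cauchy stability, the continuous dependence also holds back to any fixed $t_1\in(0,t_0)$.

\section{The Background Solution and Big Bang Nucleosynthesis}

Fix an admissible $q$, and let $g=-dt^2+a^2(dx^2+dy^2+dz^2)$ on $(0,\infty)\times\mathbb T^3$ satisfy
\begin{equation}
3H^2=\kappa(\rho_m+\rho_r)+\Lambda,\qquad \rho_m\propto a^{-3},\quad\rho_r\propto a^{-4},
\label{Friedmann}
\end{equation}
with $\rho_m>0$ and $\rho_r\ge0$. Put $N=\ln a$ and $\epsilon=-\dot H/H^2\in(0,2)$. A subscript $N$ denotes $d/dN$. Define
\begin{equation}
D=a^3H,\qquad \tau=\int_0^ta^3(6H^2-q)\,dt,\qquad \theta=\frac\tau D,\qquad K=6+\frac{3|q|}\Lambda .
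\end{equation}
Then $D_N=(3-\epsilon)D>D$ and $\tau_N=hD$, where $h=6-q/H^2$ satisfies $|h|\le K$. Both $D$ and $\tau$ vanish at the big bang, so
\begin{equation}
|\theta|\le K,\qquad \theta_N=h-(3-\epsilon)\theta,\qquad|\theta_N|\le4K.
\label{theta}
\end{equation}
Choose any constant $s\ge K^2$, and set
\begin{equation}
v=\sqrt{1+\theta/s},\qquad dT=\frac{dt}{a^2H},\qquad dw=dz-\frac va\,dt .
\end{equation}
In the coordinates $(x^0,\dots,x^3)=(T,x,y,w)$ we define the connection by
\begin{equation}
\Gamma^0_{33}=-s,\qquad\text{all other components zero.}
\label{Gamma}
\end{equation}
It is well defined on the torus. It is flat, with affine coordinates $(T-\frac12sw^2,x,y,w)$. The quadratic term is a one-directional version of the third isotropic branch \cite{DHK}, and the drift in $w$ is a moving frame of the kind considered in \cite{Berrabah}.

\head{Theorem 4}{Background}
The pair $(g,\Gamma)$ has $Q=q$, solves the $f(Q)$ field equations, and is elliptic at all $t>0$.

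\proofof
A prime denotes $d/dT=a^2H^2\,d/dN$. We have $\sqrt{-g}=a^5H$, and the nonzero components of $\gd^{ab}$ are
\begin{equation}
\gd^{00}=A=-a/H,\qquad\gd^{03}=B=a^2v,\qquad\gd^{11}=\gd^{22}=D,\qquad\gd^{33}=-\tau/s .
\end{equation}
Note that $A'=-(1+\epsilon)D$. The time component of the vector density in (\ref{Q}) is
\[
-A'-A(\ln\sqrt{-g})'-\tau=(1+\epsilon)D+(5-\epsilon)D-\tau=6D-\tau .
\]
Since $R=6\dot H+12H^2$, we obtain $Q=6H^2-\dot\tau/a^3=q$. The field equations now follow from (\ref{Einstein}) and (\ref{Friedmann}).

Put $E=A'+\tau=(\theta-1-\epsilon)D$. Then $\nabla_0\gd^{ab}=(\gd^{ab})'$, and the other nonzero derivatives are $\nabla_3\gd^{00}=-2sB$ and $\nabla_3\gd^{03}=\tau$. Thus $\mathfrak w^a=(E,0,0,B')$, $\nabla_3\mathfrak w^0=-sB'$ and $\nabla_3\nabla_3\phi=\phi_{ww}+s\phi'$. Equation (\ref{C}) becomes
\begin{align}
C_0[\phi]&=(\tau\phi')'-(B'\phi_w)'+\frac{\tau'}s\phi_{ww}-D'(\phi_{xx}+\phi_{yy}),\label{C0}\\
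C_I[\phi]&=\partial_I\big(E\phi'+B'\phi_w+E'\phi\big),\qquad I=1,2,\label{CI}\\
C_3[\phi]&=2s(B\phi')'+(E-2\tau)\phi'_w+B'\phi_{ww}+E'\phi_w .\label{C3}
\end{align}
For $p=(\omega,k_1,k_2,k)$ and $k_\perp^2=k_1^2+k_2^2$, the symbols are
\begin{equation}
\sigma_0=\tau\omega^2-B'\omega k+\frac{\tau'}sk^2-D'k_\perp^2,\quad
\sigma_I=k_I(E\omega+B'k),\quad
\sigma_3=2sB\omega^2+(E-2\tau)\omega k+B'k^2 .
\label{symbols}
\end{equation}
By (\ref{theta}) and $K\ge6$,
\begin{equation}
2sBB'=(4s+4\theta+\theta_N)D^2\ge\tfrac83K^2D^2,\qquad
|E-2\tau|=|1+\epsilon+\theta|D\le\tfrac32KD .
\label{ineq}
\end{equation}
Hence $\sigma_3$ is positive definite in $(\omega,k)$. Since $D'>0$, subtracting a small positive multiple of $\sigma_0$ gives a positive definite form in all four variables. \done

The expansion law (\ref{Friedmann}) is exactly that of $\Lambda$CDM with Newton constant $G/f_Q(q)$. By Section V the same constant governs all perturbations. The freeze-out shift relative to $\Lambda$CDM with this Newton constant is therefore $\delta T_f=0$, whatever the behaviour of $f$ at large $Q$.

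\section{Rigidity of the Constant-$Q$ Sector}

\head{Lemma 1}{Absence of non-constant solutions}
On the background, every solution of $C[\phi]=0$ on an open time interval times $\mathbb T^3$ is constant.

\proofof
It suffices to treat a mode $\phi=Y(T)e^{i(k_1x+k_2y+kw)}$. Equations (\ref{C0})--(\ref{C3}) give
\begin{align}
k_\perp\big[EY'+(E'+ikB')Y\big]&=0,\label{ma}\\
2s(BY')'+ik(E-2\tau)Y'+(ikE'-k^2B')Y&=0,\label{mb}\\
(\tau Y')'-ikB'Y'+(k_\perp^2D'-ikB''-k^2\tau'/s)Y&=0.\label{mc}
\end{align}
The coefficients are analytic and $B>0$. So $Y$ extends to all $t>0$ by (\ref{mb}), and the other equations continue to hold. Suppose that $Y\not\equiv0$.

We examine the limit $N\to-\infty$, marking limiting values by a star. Put $e=\theta-1-\epsilon$. From (\ref{theta}),
\[
(\epsilon_*,\theta_*,e_*)=(2,6,3)\ \text{ if }\rho_r>0,\qquad
(\epsilon_*,\theta_*,e_*)=(\tfrac32,4,\tfrac32)\ \text{ if }\rho_r=0,
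\]
and the $N$-derivatives of $\epsilon$ and $\theta$ tend to zero. The function $\Hc=aH$ grows exponentially in $|N|$, while $D=a^2\Hc\to0$. Writing $\sim$ when a ratio tends to one, we have
\begin{gather*}
\tau\sim\theta_*a^2\Hc,\qquad\tau'\sim6a^2\Hc^3,\qquad E\sim e_*a^2\Hc,\qquad E'\sim(3-\epsilon_*)e_*a^2\Hc^3,\\
B\sim v_*a^2,\qquad B'\sim2v_*a^2\Hc^2,\qquad B''=O(a^2\Hc^4),\qquad D'=O(a^2\Hc^3).
\end{gather*}
Subtract $\tau$ times (\ref{mb}) from $2sB$ times (\ref{mc}). The coefficient of $Y'$ in the result is asymptotic to $2sv_*(6-2\theta_*)a^4\Hc^3$, and $6-2\theta_*\neq0$. The coefficient of $Y$ is $O(a^4\Hc^4)$. Thus $Y'=O(\Hc)Y$, or $Y_N=O(\Hc^{-1})Y$. It follows that $Y$ has a nonzero limit, which we normalize to $1$.

\emph{Case 1: $k=k_\perp=0$.} The coefficient of $Y$ just found vanishes. So $Y'=0$ at early times, and $Y$ is constant by (\ref{mb}).

\emph{Case 2: $k_\perp\ne0$.} In (\ref{ma}), $E'Y$ is of exact order $a^2\Hc^3$ and the other terms are $O(a^2\Hc^2)$. This is a contradiction.

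\emph{Case 3: $k_\perp=0$, $k\neq0$.} Equation (\ref{mb}) gives $2s(BY')'\sim-ikE'$. Both $BY'$ and $E$ tend to zero, so integration yields
\[
Y'\sim-ik\gamma\Hc,\qquad\gamma=\frac{e_*}{2sv_*}>0 .
\]
Put $W=|Y|^2$ and $J=\operatorname{Im}(\bar YY')\sim-k\gamma\Hc$. Multiply (\ref{mb}) and (\ref{mc}) by $\bar Y$ and take real parts:
\begin{align}
s(BW')'&=2sB|Y'|^2+k(E-2\tau)J+k^2B'W,\label{W1}\\
(\tau W')'&=2\tau|Y'|^2-2kB'J+2k^2\tau'W/s.\label{W2}
\end{align}
The right side of (\ref{W1}) is asymptotic to
\[
k^2a^2\Hc^2(2\theta_*\gamma+2v_*)\sim k^2(1+\mu)B',\qquad
\mu=\frac{\theta_*e_*}{2sv_*^2}\le\frac9s<1 .
\]
Since $BW'\to0$ and $B\to0$, we get $W'\to k^2(1+\mu)/s$. In particular $\tau W'\to0$. The first two terms on the right of (\ref{W2}) are positive at early times, so integrating that equation gives $\lim W'\ge2k^2/s$. This contradicts $\mu<1$. \done

The lemma fails on each isotropic branch, where a non-constant $\phi(t)$ always solves the connection equation \cite{Dutta}.

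To handle perturbed metrics and connections we need a quantitative version. Fix a slice $\Sigma=\{t=t_0\}$, with $t_0>0$. Put $\|F\|_m^2=\sum_{|\beta|\le m}\int_\Sigma|\partial^\beta F|^2$, where the sum includes time derivatives.

\head{Lemma 2}{Estimate on one slice}
There are $m\ge1$ and $c>0$ such that every smooth $\phi$ defined near $\Sigma$ satisfies
\begin{equation}
\|d\phi\|_{m+1}\le c\,\|C[\phi]\|_m .
\label{estimate}
\end{equation}

\proofof
By Parseval's identity it suffices to prove this for single modes, uniformly in $\kk=(k_1,k_2,k)$. Let $Y_j$ and $[C_c]_l$ be the $j$th and $l$th $T$-derivatives at $\Sigma$ of the amplitudes of $\phi$ and $C_c[\phi]$. For $\kk\neq0$, the two norms in (\ref{estimate}) are comparable to
\[
\sum_{j\le m+2}|\kk|^{m+2-j}|Y_j|\qquad\text{and}\qquad\sum_c\sum_{l\le m}|\kk|^{m-l}|[C_c]_l| .
\]
Differentiating (\ref{C3}) expresses $Y_{l+2}$ through $[C_3]_l$ and the lower $Y_j$, with coefficients $O(|\kk|^{l+2-j})$ on the latter. So only the terms $j=0,1$ need to be bounded.

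\emph{Step 1: for real $\kk\neq0$, the symbols (\ref{symbols}) have no common complex root $\omega$.}
If $k=0$, then $\sigma_3=0$ forces $\omega=0$, and then $\sigma_0=-D'k_\perp^2\neq0$. If $k\ne0$, the roots of $\sigma_3$ are not real. When $k_\perp\neq0$, they cannot satisfy $E\omega+B'k=0$. When $k_\perp=0$, a common root would make the real polynomial $\sigma_0$ a multiple of $\sigma_3$. That requires $\tau(E-2\tau)=-2sBB'$, which (\ref{theta}) and (\ref{ineq}) exclude.

\emph{Step 2: large $|\kk|$.}
By Step 1, some linear combination $\sigma$ of the symbols is coprime to the quadratic $\sigma_3$. Then $\sigma_3,\omega\sigma_3,\sigma,\omega\sigma$ are linearly independent. So the polynomials $\omega^l\sigma_c$ with $l=0,1$ span all polynomials in $\omega$ of degree at most three.

Put $Z_j=Y_j/(i|\kk|)^j$ for $j\le3$, and define a pairing by $\langle\omega^j,Z\rangle=Z_j$. Then
\[
\frac{[C_c]_l}{(i|\kk|)^{l+2}}=\big\langle\omega^l\sigma_c(\omega,\kk/|\kk|),Z\big\rangle+O(|Z|/|\kk|),\qquad l=0,1 .
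\]
The leading terms define an injective linear map of $Z$. Its lower bound is uniform in $\kk/|\kk|$, by compactness of the sphere. For $|\kk|$ larger than some $k_*$ the error can be absorbed, giving
\[
|Z|\le c\sum_c\sum_{l\le1}|\kk|^{-l-2}|[C_c]_l| .
\]
Multiplication by $|\kk|^{m+2}$ gives the required bound for every $m\ge1$, with the same $k_*$.

\emph{Step 3: the finitely many modes with $|\kk|\le k_*$.}
For such a mode, consider the kernel of the map $(Y_0,\dots,Y_{m+2})\mapsto([C_c]_l)_{l\le m}$. Each element is the jet of the solution of (\ref{mb}) with data $(Y_0,Y_1)$. As $m$ increases, the kernels thus form a decreasing chain of subspaces of $\mathbb C^2$, which must stabilize. By analyticity the limit consists of solutions of $C[\phi]=0$. By Lemma 1 it is zero for $\kk\neq0$, and consists of constants for $\kk=0$. Choose $m$ beyond the point of stabilization for all these modes. Then (\ref{estimate}) holds for them by equivalence of norms in finite dimensions. \done

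\head{Theorem 5}{Rigidity}
There is $\eta>0$ with the following property. Let $(\tilde g,\tilde\Gamma)$ solve the $f(Q)$ field equations, with any minimally coupled matter, on a manifold containing a neighbourhood of $\Sigma$. Suppose that its components and their derivatives of order at most $m+2$ differ from those of $(g,\Gamma)$ by less than $\eta$ on $\Sigma$. Then $(\tilde g,\tilde\Gamma)$ is elliptic near $\Sigma$. On the whole connected component $\mathcal U$ of the elliptic set containing $\Sigma$, its non-metricity scalar is a constant $\tilde q=q+O(\eta)$, and $\tilde g$ satisfies Einstein's equations (\ref{Einstein}) with $\kappa(\tilde q)$ and $\Lambda(\tilde q)$.

\proofof
Ellipticity near $\Sigma$ follows from Theorem 4 and compactness. Let $\tilde C$ be the operator (\ref{C}) of the perturbed pair, and let $\phi=f_Q(\tilde Q)$, so that $\tilde C[\phi]=0$. The difference $C-\tilde C$ has order two and no zeroth-order term. Its coefficients, with $m$ derivatives, are $O(\eta)$ on $\Sigma$. Lemma 2 gives
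\[
\|d\phi\|_{m+1}\le c\,\|(C-\tilde C)[\phi]\|_m\le c'\eta\,\|d\phi\|_{m+1}.
\]
For $c'\eta<1$ we conclude that $d\phi=0$ on $\Sigma$, so $\phi$ equals a constant $\phi_0$ there.

The coefficient of $\phi''$ in $\tilde C_3$ is nonzero on $\Sigma$. Repeated differentiation of $\tilde C_3[\phi]=0$ therefore shows that $\phi-\phi_0$ vanishes to infinite order on $\Sigma$. The set of points of $\mathcal U$ where it does so is closed. It is also open, by Theorem 1 applied to $X^c\tilde C_c$. Hence $\phi=\phi_0$ on $\mathcal U$.

Finally, $\tilde Q=q+O(\eta)$ on $\Sigma$, and $f_Q$ is strictly monotone near $q$. So $\tilde Q$ takes a single value $\tilde q$ on $\Sigma$, which is an isolated root of $f_Q=\phi_0$. By continuity $\tilde Q=\tilde q$ on $\mathcal U$. \done

In particular, on any compact time interval, every solution sufficiently $C^{m+2}$-close to the background is an Einstein solution. No further hypothesis is needed for this statement, since such a solution is automatically elliptic. The next theorem supplies a converse that holds up to $t=\infty$.

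\head{Theorem 6}{Global connections}
Fix $t_1>0$. Let $\tilde g$ be a smooth metric on $[t_1,\infty)\times\mathbb T^3$, and let $(\tilde g,\tilde q)$ be sufficiently close to $(g,q)$ in $C_b^{1,\alpha}\times\mathbb R$. Then there is a smooth, flat, torsion-free connection $\tilde\Gamma$ on $t>t_1$ such that $(\tilde g,\tilde\Gamma)$ is everywhere elliptic and has $Q=\tilde q$. If $(\tilde g,\tilde q)\to(g,q)$ in this norm and smoothly on compact sets, then $\tilde\Gamma\to\Gamma$ smoothly on compact sets.

\proofof
Use the frame $\mathbf e_0=(a^2H)^{-1}\partial_T$, $\mathbf e_i=a^{-1}\partial_i$. In this frame
\[
g_{00}=v^2-1,\quad g_{03}=v,\quad g_{ij}=\delta_{ij},\qquad
\nabla_{\mathbf e_0}\mathbf e_0=(\epsilon-2)H\mathbf e_0,\quad
\nabla_{\mathbf e_0}\mathbf e_i=-H\mathbf e_i,\quad
\nabla_{\mathbf e_3}\mathbf e_3=-sH\mathbf e_0,
\]
and the other components vanish. All of these are bounded with all derivatives for $t\ge t_1$. Making the frame orthonormal gives norms equivalent to those of Section III.

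Let $\chi=\int_t^\infty dt/a$. The function $a\chi$ lies between $1/H(t_1)$ and $\sqrt{3/\Lambda}$, and has bounded derivatives. For a small constant $b>0$ put
\[
X=\chi\,\partial_w-b\,\mathbf e_0,\qquad
\mathcal F(\psi,\tilde g,\tilde q)=Q[\tilde g,\Gamma_{\psi X}]-\tilde q ,
\]
with $\Gamma_{\psi X}$ given by (\ref{deform}). Near $(0,g,q)$, this is a smooth map from $C_b^{2,\alpha}\times C_b^{1,\alpha}\times\mathbb R$ to $C_b^{0,\alpha}$.

Let $\Pc$ be its derivative with respect to $\psi$ at $(0,g,q)$. By (\ref{adjoint}), $\sqrt{-g}\,\Pc$ is the formal adjoint of $X^cC_c$. By (\ref{symbols}), the principal symbol of $\Pc$ in frame components is
\begin{align*}
&a\chi H\big[2sv\,p_0^2-(1+\epsilon+\theta)p_0p_3+(2v+v_N)p_3^2\big]\\
&\quad+bH\big[(3-\epsilon)(p_1^2+p_2^2)-\theta p_0^2+(2v+v_N)p_0p_3-hp_3^2/s\big].
\end{align*}
The first bracket is uniformly positive in $(p_0,p_3)$ by (\ref{ineq}). So the symbol is uniformly positive when $b$ is small.

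Next, $B\chi'=-Dv$, and the adjoint of (\ref{C3}) gives
\[
\Pc1=\frac{2s(B\chi')'}{a^5H}+O(b)=-2sH^2\big[(3-\epsilon)v+v_N\big]+O(b),
\]
uniformly in $t\ge t_1$. By (\ref{theta}) and $K/s\le\frac16$,
\[
v\big[(3-\epsilon)v+v_N\big]=(3-\epsilon)v^2+\frac{\theta_N}{2s}\ge\frac56-\frac13=\frac12 .
\]
Thus $\Pc1\le-c<0$ for small $b$, and Theorem 2 applies.

The implicit function theorem now gives a small $\psi\in C_b^{2,\alpha}$, vanishing at $t_1$, with $\mathcal F=0$. Set $\tilde\Gamma=\Gamma_{\psi X}$. Uniform positivity of the symbol persists, so $(\tilde g,\tilde\Gamma)$ is elliptic, and so is the scalar equation $\mathcal F=0$. Interior regularity \cite{GT} makes $\psi$ smooth. In the last assertion, $\psi\to0$ in $C_b^{2,\alpha}$, while its higher derivatives stay locally bounded by the Schauder estimates. Interpolation gives smooth convergence. \done

\section{Dynamical System Analysis}

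\subsection{Perturbation theory}

\head{Corollary 1}{All orders}
In any formal power series solution about the background, every coefficient of $Q$ is constant. The metric and matter series therefore solve Einstein's equations, with constant corrections to $\kappa$ and $\Lambda$.

\proofof
Write $\phi=\sum_j\zeta^j\phi_j$, and suppose that $\phi_0,\dots,\phi_{j-1}$ are constant. The operator (\ref{C}) annihilates constants for every metric and connection. The connection equation at order $\zeta^j$ is therefore $C[\phi_j]=0$, and $\phi_j$ is constant by Lemma 1. Since $f_{QQ}(q)\neq0$, the coefficients of $Q$ are constant too. \done

Conversely, every linearized Einstein solution occurs on any compact time interval. To see this, cut off the metric perturbation at later times and solve $\Pc\psi=-\delta_gQ$. The metric thus carries the two tensor modes of GR, and no mode absent from the linear theory enters it at higher order.

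Now take $\rho_r=0$. For every nonzero wave vector, the comoving density contrast obeys the GR equation \cite{Bardeen}
\[
\ddot\delta+2H\dot\delta=\tfrac12\kappa\rho_m\delta .
\]
No quasi-static approximation is involved. With $\Omega_m=\kappa\rho_m/3H^2$ and $u=d\ln\delta/dN$,
\begin{equation}
\frac{d\Omega_m}{dN}=-3\Omega_m(1-\Omega_m),\qquad
\frac{du}{dN}=-u^2-\Big(2-\frac32\Omega_m\Big)u+\frac32\Omega_m .
\label{system}
\end{equation}
The critical points are listed in Table~\ref{tab}. The standard growing mode $\delta\propto H\int_0^a da/(aH)^3$ \cite{Heath} joins the matter saddle $(1,1)$ to the de Sitter attractor $(0,0)$.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|}
\hline
Critical point $(\Omega_m,u)$&Eigenvalues&$w_{\rm eff}$&Stability\\\hline
$(1,1)$&$(3,-\frac52)$&$0$&Saddle\\
$(1,-\frac32)$&$(3,\frac52)$&$0$&Unstable\\
$(0,0)$&$(-3,-2)$&$-1$&Stable\\
$(0,-2)$&$(-3,2)$&$-1$&Saddle\\\hline
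\end{tabular}
\caption{Critical points of (\ref{system}), which holds on all scales for every $f$ with an admissible value.}
\label{tab}
\end{table}

\subsection{Nonlinear stability}

\head{Theorem 7}{Future stability without symmetry}
Let $q$ be admissible, let $\rho_r=0$, and fix any $t_0>0$.

(i) Consider a globally hyperbolic, everywhere elliptic solution of $f(Q)$ gravity with dust, having Cauchy surface $\Sigma$. Suppose that its fields and their derivatives, up to a sufficiently high finite order, are sufficiently close to the background on $\Sigma$. Then $Q$ is a constant $\tilde q$. The metric and dust embed in the maximal Einstein--dust development of their data, with constants $\kappa(\tilde q)$ and $\Lambda(\tilde q)$.

(ii) Let $\tilde q$ be close to $q$. Take any Einstein--dust data with these constants that are sufficiently $C^\infty$-close to the background data, for example those in (i). Their development carries a connection, defined on the entire future of $\Sigma$, that makes it an everywhere elliptic solution of $f(Q)$ gravity. This solution tends smoothly to the background near $\Sigma$ as the data and $\tilde q$ do.

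(iii) This development is future causally geodesically complete, and its curvature tends to that of de Sitter space with constant $\Lambda(\tilde q)$. In the coordinates of Theorem 3, the nonlinear density contrast $\tilde\delta=\tilde\rho/\rho_m-1$ remains uniformly small and satisfies
\begin{equation}
\tilde\delta=\delta_\infty(\mathbf x)+O(a^{-1}),\qquad\partial_N\tilde\delta=O(a^{-1}),
\end{equation}
with $\delta_\infty$ smooth.

\proofof
Part (i) follows from Theorem 5 and uniqueness of the maximal development \cite{CBG}.

For (ii) and (iii), multiply the metric by $\Lambda(\tilde q)/\Lambda(q)$ and rescale the density by a constant. This reduces the equations to those of the background, and Theorem 3 applies. Undoing the rescaling, we have $\tilde g-g=a^2\hat h$, where $\hat h$ is smooth and small up to $1/a=0$. In the coordinates $(1/a,x,y,z)$,
\[
\mathbf e_0=a^{-1}(-H\partial_{1/a}+v\,\partial_z),\qquad\mathbf e_i=a^{-1}\partial_i .
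\]
So $\tilde g-g$ is small in $C_b^{1,\alpha}$ on $t\ge t_1$, for a fixed $t_1<t_0$. Theorem 6 provides the connection, and (\ref{Einstein}) shows that all the $f(Q)$ equations hold. This proves (ii).

Completeness is part of Theorem 3. Smoothness of $a^{-2}\tilde g$ up to the boundary implies that the curvature of $\tilde g$, in an orthonormal frame, equals the constant curvature tensor up to $O(a^{-1})$. Finally, $\tilde\delta=a^3\tilde\rho/(a^3\rho_m)-1$ is a small smooth function of $(1/a,\mathbf x)$ up to $1/a=0$, which gives (iii). \done

Since $t_0$ is arbitrary, the initial slice may lie deep in the matter era. The theorem then covers the whole transition, with a smallness threshold that depends on $t_0$.

\subsection{MODEL I: $f(Q)=Q+nQ_0\sqrt{Q/(\lambda Q_0)}\,\ln(\lambda Q_0/Q)$}

Here $\lambda,Q_0>0$. Put $\ell=\ln(\lambda Q_0/Q)$ and $c_n=n\sqrt{Q_0/\lambda}$. Then
\[
f_Q=1+\frac{c_n(\ell-2)}{2\sqrt Q},\qquad f_{QQ}=-\frac{c_n\ell}{4Q^{3/2}},\qquad f-Qf_Q=\frac{c_n}2\sqrt Q\,(\ell+2).
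\]
For every $n>0$, the value $q=\lambda Q_0\exp(-2)$ is admissible, with $\kappa=1$ and $\Lambda=nQ_0\exp(-1)$. Theorems 4--7 apply, and Newton's constant is unchanged.

\subsection{MODEL II: $f(Q)=Q+\lambda Q_0(Q/Q_0)^n\tanh(Q_0/Q)$}

Here $\lambda,Q_0>0$ and $Q>0$. Put $F=f-Q>0$. Then
\[
f-Qf_Q=(1-\nu)F,\qquad\nu=\frac{QF_Q}F=n-\frac{2Q_0/Q}{\sinh(2Q_0/Q)}\in(n-1,n).
\]
If $n\ge2$, then $\nu>1$ and no value is admissible.

If $n<2$, then as $Q\to\infty$ we have $\nu\to n-1<1$ and $F_Q=O(Q^{n-2})\to0$. Thus $f_Q>0$ and $\Lambda>0$ for large $Q$. The function $F$ is not affine, since an affine $F$ would have $\nu\equiv0$ or $\nu\to1$. The zeros of the analytic function $f_{QQ}$ are therefore isolated.

Admissible values thus exist exactly when $n<2$. This range includes $1.9<n<2$, which BBN excludes on the coincident branch \cite{BBN,VS}.

\section{Discussion and Conclusion}

Every $f(Q)$ model with an admissible value has an exact $\Lambda$CDM solution near which all solutions obey Einstein's equations. On this branch the growth of perturbations in the matter era and their freezing in the de Sitter era hold on all scales, and freezing and future completeness hold nonlinearly without symmetry. Constancy of $Q$ is a conclusion here, forced by the connection equation. The key step is to give up isotropy of the connection while keeping isotropy of the metric.

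The results have definite limits. They concern the connection (\ref{Gamma}) and its neighbours, and do not remove the pathologies found on the isotropic branches \cite{Gomes,HHK,Nonviable}. They are classical and are proved on a torus of arbitrary size. The branch reproduces $\Lambda$CDM, so it does not explain the value of $\Lambda$ or address the observational tensions of that model.

In addition, the four affine coordinates obey only the one equation $Q=\tilde q$ in this sector, so initial data do not determine the connection. This is why ellipticity far from $\Sigma$ is a hypothesis in Theorem 7(i). Theorem 7(ii) shows that it can always be met, although the connection constructed there need not agree with one prescribed near $\Sigma$. All nearby elliptic choices give the same metric and matter. Whether a solution can leave the constant-$Q$ sector after its connection ceases to be elliptic remains open.

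\end{document}
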